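\documentclass[twoside,english,preprint,amsmath,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{{\LARGE Uniqueness of the Actions of Goldstone Fermions}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Akulov-Volkov action ${\cal S}_{\rm AV}$ is first written for any number of
Goldstino fields in any spacetime dimension $D$. We then ask which local
Poincar\'e invariant actions of massless spin-$1/2$ fields can be brought to this
form. We assume only a symmetry that begins with a constant shift of the fields,
with no condition on its algebra. We show that for $D\geq4$ a local field
redefinition splits every such action into decoupled sectors, off shell and to all
orders in fields and derivatives. Each sector is invariant under the standard
Akulov-Volkov transformation, possibly with zero coupling, and its action is
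${\cal S}_{\rm AV}$ plus higher-derivative terms. In particular, for any number of
supersymmetries, the constrained superfield action ${\cal S}_{\rm NL}$ gives
${\cal S}_{\rm AV}$ up to a polynomial redefinition, in whichever variables its
auxiliary field is eliminated. The general statement fails for $D=3$.
\end{abstract}

\maketitle

If supersymmetry (SUSY) plays a role in nature, it is hidden at the energies probed
so far. Spontaneous breaking of global SUSY leaves behind a massless fermion, the
Goldstino, whose interactions at low energies are expected to follow from symmetry
alone. Yet the actions proposed for this particle look very different from one
another, and so do their transformation laws.

The oldest is the Akulov-Volkov action ${\cal S}_{\rm AV}$ \cite{AV}, which also
has a chiral form ${\cal S}_{\rm AV}^{\rm ch}$ \cite{SW}. Others come from
constrained superfields \cite{Rocek,CDDFG,KS}. Liu, Luo, Luo and Wang \cite{LLLW}
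showed that the nilpotent superfield action ${\cal S}_{\rm NL}$ leads either to
${\cal S}_{\rm AV}$/${\cal S}_{\rm AV}^{\rm ch}$ or to the Komargodski-Seiberg
action ${\cal S}_{\rm KS}$, according to the variables in which the auxiliary field
is eliminated, and that the $S$-matrix elements agree. Kuzenko and Tyler \cite{KT}
then found off-shell maps from ${\cal S}_{\rm AV}$ to five leading-order actions of
a single Goldstino in four dimensions, by computer algebra. Cribiori, Dall'Agata and
Farakos \cite{CDF} constructed ${\cal S}_{\rm NL}$ for ${\cal N}$ supersymmetries
and reduced it to ${\cal S}_{\rm AV}$ by eliminating a covariant auxiliary field.

More general results are known under additional assumptions. The theory of Ivanov
and Kapustnikov \cite{IK} starts from a given realization of the SUSY algebra.
Roest, Stefanyszyn and Werkman \cite{RSW} classified the algebras of Goldstone
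fermions in four dimensions, assuming that the theory comes from the coset
construction. Soft recursion relations fix the leading tree amplitudes of a
Goldstino from the four-point one \cite{LW,EHJP}, but do not address the off-shell
form of the action or of its symmetry.

In this paper, we assume only that the fermions have a symmetry which begins with a
constant shift. The SUSY algebra, its closure off shell, the Akulov-Volkov
transformation law and the leading-order action will all be derived from this. The
result holds for any number of fermions, in any dimension $D\geq4$, and to all
orders in the derivative expansion. The equivalences above become special cases.

Let $\psi$ be an anticommuting field with values in $W=\mathbb{R}^{n}$. Let
$\Gamma^{0}=1$, and let $\Gamma^{i}$, $i=1,\dots,D-1$, be real symmetric matrices
with $\{\Gamma^{i},\Gamma^{j}\}=2\delta^{ij}$. Boosts are generated by
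$\Gamma^{i}/2$ and rotations by $\Gamma^{i}\Gamma^{j}/2$. In real components, any
collection of massless spin-$1/2$ fields with positive norm has the free action%
\footnote{A phase $e^{i\pi/4}$ is absorbed in $\psi$, so that real actions have
real coefficients. Local expressions are formal power series in $\psi$ and its
derivatives with constant coefficients, and functionals are taken modulo total
derivatives. A redefinition means a local Lorentz covariant substitution
$\psi\to\psi+O(\psi^{3})$. For fixed numbers of fields and derivatives, all spaces
below are finite-dimensional Lorentz representations, hence completely reducible.
A covariant linear equation that has a solution thus has a covariant one, and we
always choose such a solution.}
\begin{equation}
{\cal S}_{2}=\frac12\int d^{D}x\;\psi\,\Gamma^{\mu}\partial_{\mu}\psi .
\label{eq:free}
\end{equation}
For ${\cal N}$ Weyl spinors in four dimensions, $n=4{\cal N}$. The Akulov-Volkov
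action with coupling $g$ is
\begin{equation}
{\cal S}_{\rm AV}^{g}=\frac1g\int d^{D}x\,(\det e-1),\qquad
e_{\mu}{}^{\nu}=\delta_{\mu}^{\nu}+\frac g2\,\psi\,\Gamma^{\nu}\partial_{\mu}\psi ,
\label{eq:AV}
\end{equation}
with ${\cal S}_{\rm AV}^{0}={\cal S}_{2}$. In the notation of \cite{LLLW},
$g=-2\kappa^{2}$. We write fermionic transformations as odd derivations that
commute with $\partial_{\mu}$ and are linear in a commuting spinor $u\in W$. The
Akulov-Volkov transformation is then
\begin{equation}
Q_{u}^{g}\psi=u+\frac g2\,(u\Gamma^{\mu}\psi)\,\partial_{\mu}\psi ,\qquad
(Q_{u}^{g})^{2}=\frac g2\,(u\Gamma^{\mu}u)\,\partial_{\mu}.
\label{eq:QAV}
\end{equation}
It changes the forms $dx^{\mu}e_{\mu}{}^{\nu}$ by a Lie derivative, so
${\cal S}_{\rm AV}^{g}$ is invariant. The plain shift $Q_{u}^{0}$ will be denoted
by $X_{u}$.

Assign weight $1$ to $\partial_{\mu}$ and weight $-1/2$ to $\psi$ and $u$. A term
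with $m$ fields and $r$ derivatives has weight $r-m/2$, and $Q_{u}^{g}$ preserves
the weight. An action is of leading order if all its terms have weight zero, as in
${\cal S}_{\rm AV}$ and ${\cal S}_{\rm KS}$.

Now consider any local Poincar\'e invariant action
${\cal S}={\cal S}_{2}+{\cal S}_{4}+{\cal S}_{6}+\cdots$, where ${\cal S}_{m}$ has
$m$ fields and any number of derivatives. We say that ${\cal S}$ has a shift
symmetry if there are local transformations $Q_{u}$, for all $u\in W$, with
\begin{equation}
Q_{u}\psi=u+R_{u}+O(\psi^{4}),\qquad Q_{u}{\cal S}=0,
\label{eq:shift}
\end{equation}
where $R_{u}$ is quadratic in $\psi$. These conditions are linear in $Q_{u}$, so it
may be taken Lorentz covariant. Our main result is the following.

{\it Let $D\geq4$ and let ${\cal S}$ have a shift symmetry. There are an orthogonal
decomposition $W=\bigoplus_{k}W_{k}$ preserved by the $\Gamma^{i}$, real numbers
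$g_{k}$, and a redefinition after which

(i) ${\cal S}=\sum_{k}{\cal S}^{(k)}$, where ${\cal S}^{(k)}$ depends only on the
component of $\psi$ in $W_{k}$;

(ii) ${\cal S}^{(k)}$ is invariant under $Q^{g_{k}}$, and $Q$ differs from the
direct sum of the $Q^{g_{k}}$ by a trivial symmetry;

(iii) ${\cal S}^{(k)}={\cal S}_{\rm AV}^{g_{k}}$ plus terms of weight at least one.

\noindent If ${\cal S}$ is of leading order, the extra terms in (iii) are absent and
the redefinition is a polynomial of degree at most $2n-1$. In this case the
statement also holds for $D=3$.}

The proof needs two facts about the free theory. To a local expression with $m$
fields we attach its symbol, by substituting
$\psi=\sum_{a=1}^{m}\eta_{a}w_{a}e^{p_{a}\cdot x}$ with anticommuting $\eta_{a}$ and
taking the coefficient of $\eta_{1}\cdots\eta_{m}$. The symbol is antisymmetric in
the legs $a=(w_{a},p_{a})$. For a functional it is restricted to $\sum_{a}p_{a}=0$.
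Applying $X_{u}$ amounts to setting the first leg equal to $(u,0)$. We write
$\Gamma(p)=\Gamma^{\mu}p_{\mu}$ and call a leg on shell if $\Gamma(p_{a})w_{a}=0$.
Equality modulo $\Gamma^{\mu}\partial_{\mu}\psi$ and its derivatives is denoted by
$\approx$. Note that $X_{u}$ preserves this relation.

Following the antifield method \cite{BBH}, introduce a commuting field $\chi$ of
weight $1/2$, inert under $X_{u}$. Let $K_{s}$ be the space of local functionals of
degree $s$ in $\chi$. A transformation that sends $\psi$ to $V$ is identified with
$\int\chi\cdot V\in K_{1}$. The Koszul-Tate differential is the odd derivation
\begin{equation}
\delta_{\cal S}\chi=\frac{\delta{\cal S}}{\delta\psi},\qquad
\delta_{\cal S}\psi=0,\qquad\delta_{\cal S}^{2}=0 .
\end{equation}
The symmetries of ${\cal S}$ are the closed elements of $K_{1}$. Those in
$\delta_{\cal S}K_{2}$ are called trivial, and they vanish on the equations of
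motion. For ${\cal S}={\cal S}_{2}$ we write $\delta_{0}$, so that
$\delta_{0}\chi=\Gamma^{\mu}\partial_{\mu}\psi$. The first fact holds for $D\geq3$.

{\it (I) For $s\geq2$, every $\delta_{0}$-closed element of $K_{s}$ is exact. A
symmetry $V$ of ${\cal S}_{2}$ is trivial if it is at least quadratic in $\psi$, or
if it is linear and $V\approx0$.}

To see this, fix the total number $m$ of legs and eliminate $p_{m}$. Let $M$ be the
space of multilinear forms in $w_{1},\dots,w_{m}$ with coefficients polynomial in
$p_{1},\dots,p_{m-1}$. Let $\Gamma_{a}$ be the action of $\Gamma(p_{a})$ on the
$a$-th slot. These operators commute. The $\delta_{0}$-complex is the part of the
Koszul complex of $\Gamma_{1},\dots,\Gamma_{m}$ on $M$ with the proper symmetry
under permutations of legs. Averaging over permutations commutes with the
differential, so it suffices to study the Koszul complex.

For $a<m$, $\Gamma_{a}$ is monic in the energy $p_{a0}$. Hence
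$\Gamma_{1},\dots,\Gamma_{m-1}$ is a regular sequence, and the quotient $\hat M$
consists of forms that are polynomial in the spatial momenta only. On $\hat M$, the
last operator $\Gamma_{m}$ acts as
\begin{equation}
H=\sum_{a=1}^{m}\big(\Gamma^{i}p_{ai}\big)_{\text{slot }a}.
\label{eq:H}
\end{equation}
The Koszul homology therefore vanishes for $s\geq2$. It is $\ker H$ for $s=1$ and
$\hat M/H\hat M$ for $s=0$. The class of a symmetry $V$ in $\ker H$ is its symbol
reduced by the free field equation, so $V$ is trivial if $V\approx0$. The
eigenvalues of $H$ are $\sum_{a}\pm|\vec p_{a}|$. For $m\geq3$, take three unit
vectors with zero sum and let the other momenta vanish. No eigenvalue is then zero.
So $\det H$ is a nonzero polynomial and
\begin{equation}
H\ \text{is injective on}\ \hat M\quad\text{for}\ m\geq3 .
\label{eq:inj}
\end{equation}
This proves (I).

The lowest term of a symmetry of ${\cal S}$ is a symmetry of ${\cal S}_{2}$. If that
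term equals $\delta_{0}b$, it can be removed by subtracting $\delta_{\cal S}b$.
Repeating this step shows that every symmetry of ${\cal S}$ of order $\psi^{2}$ or
higher is trivial. In particular, $Q_{u}$ is unique up to a trivial symmetry.

For the second fact, let the elements of $K_{s}$ depend polynomially on $u$, and
write $X=X_{u}$. Then $X^{2}=0$ and $X\delta_{0}=-\delta_{0}X$.

{\it (II) Let $a\in K_{s}$, $s\geq1$, be homogeneous of positive degree in $u$. If
$Xa\in\delta_{0}K_{s+1}$, then $a\in XK_{s}+\delta_{0}K_{s+1}$.}

Suppose first that $Xa=0$. The local function $\delta a/\delta\chi$ is then
annihilated by $X$. On local functions, the anticommutator of $X$ with
$\psi\cdot\partial/\partial u$ counts the $u$'s and the undifferentiated $\psi$'s,
and this count is positive. Thus $\delta a/\delta\chi=Xy$ for some $y$, and
\begin{equation}
a=\frac1s\int d^{D}x\;\chi\cdot\frac{\delta a}{\delta\chi}
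=X\Big(\frac1s\int d^{D}x\;\chi\cdot y\Big).
\end{equation}
In general, let $Xa=\delta_{0}b$ and use induction on the number of $\psi$'s in $a$.
The functional $b$ has two fewer, so $b=0$ if $a$ has at most one. Since
$\delta_{0}Xb=0$ and $s+1\geq2$, (I) gives $Xb\in\delta_{0}K_{s+2}$. By induction,
$b=Xb'+\delta_{0}c$. Then $X(a+\delta_{0}b')=0$, and the first case applies. This
proves (II).

We now turn to the algebra of the shift symmetry. From Eq (\ref{eq:shift}),
\begin{equation}
\{Q_{u},Q_{v}\}\psi=L_{uv}\psi+O(\psi^{3}),\qquad
L_{uv}\psi=X_{u}R_{v}+X_{v}R_{u}.
\label{eq:L}
\end{equation}
A redefinition changes $R_{u}$ by a term $X_{u}U$, which drops out of $L_{uv}$. A
different choice of $Q_{u}$ changes $L_{uv}$ by a term $\approx0$. The operator
$L_{uv}$ is a symmetry of ${\cal S}_{2}$, which for its symbol means
\begin{equation}
\Gamma(p)L_{uv}(p)+L_{uv}(-p)^{T}\,\Gamma(p)=0 .
\label{eq:Lsym}
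\end{equation}
Each part $L^{(r)}_{uv}$ with $r$ derivatives obeys this equation separately, and so
preserves $\ker\Gamma(p)$. Also, a linear operator is $\approx0$ if its symbol
annihilates $\ker\Gamma(p)$ for all real null $p$. Indeed, eliminating $p_{0}$
leaves a matrix that annihilates both eigenspaces of $\Gamma^{i}p_{i}$.

Let $W_{\pm}$ be the eigenspaces $\Gamma^{1}=\pm1$, and define null momenta $p_{\pm}$
by $\Gamma(p_{\pm})=1\mp\Gamma^{1}$. Then $\ker\Gamma(p_{\pm})=W_{\pm}$. Every
nonzero real null momentum is a Lorentz transform of $p_{+}$, up to sign. The boost
$e^{\tau\Gamma^{1}/2}$ multiplies $p_{+}$ by $e^{\tau}$ and acts on $W_{\pm}$ as the
number $e^{\pm\tau/2}$. For $u\in W_{\sigma}$ and $v\in W_{\sigma'}$, covariance
gives
\begin{equation}
L^{(r)}_{uv}(p_{+})\big|_{W_{+}}=0\qquad\text{unless}\qquad r=-\tfrac12(\sigma+\sigma').
\label{eq:boost}
\end{equation}
Hence $L^{(r)}_{uv}\approx0$ for all $r\geq2$.

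The part without derivatives, $t(u,v)=L^{(0)}_{uv}$, vanishes for $D\geq4$. By Eq
(\ref{eq:Lsym}), it is an antisymmetric matrix that commutes with all $\Gamma^{i}$.
Since $\Gamma^{2}$ interchanges $W_{+}$ and $W_{-}$, it vanishes if it does so on
$W_{+}$. By Eq (\ref{eq:boost}), $t(u,v)=0$ when $u$ and $v$ lie in the same
$W_{\pm}$. From $X_{u}^{2}=0$ we get $t(u,u)u=0$, that is,
\begin{equation}
t(x,v)y+t(v,y)x+t(y,x)v=0 .
\end{equation}
Take $x,y,z\in W_{+}$ and $v\in W_{-}$, so that the last term drops out. The form
$\phi(x,y,z)=z\cdot t(x,v)y$ is antisymmetric in $x,y$ and in $y,z$, hence totally
antisymmetric. For $D\geq4$ we have the matrix $J=\Gamma^{2}\Gamma^{3}$. It is
antisymmetric and invertible, preserves $W_{+}$, and commutes with $t$. Therefore
$\phi(x,Jy,z)=-\phi(x,y,Jz)$, and likewise for any two slots. It follows that
\begin{equation}
\phi(Jx,y,z)=-\phi(x,Jy,z)=\phi(x,y,Jz)=-\phi(Jx,y,z).
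\end{equation}
Thus $\phi=0$ and $t=0$. This is the only step that needs $D\geq4$.

The part with one derivative is treated in the spirit of \cite{CM,HLS}. Let
$B_{uv}=L^{(1)}_{uv}(p_{+})|_{W_{+}}$. By Eq (\ref{eq:boost}), it depends only on the
components of $u$ and $v$ in $W_{-}$. For $r=1$, Eq (\ref{eq:Lsym}) reads
$\Gamma(p)L(p)=L(p)^{T}\Gamma(p)$. Differentiating in $p_{0}$ and taking matrix
elements in $\ker\Gamma(p)$ shows that $B_{uv}$ is symmetric.

These matrices also commute. Let $Z=\{Q_{u},Q_{v}\}$. Since $t=0$, $L_{uv}$
annihilates constants, so the symmetry $[Z,Q_{w}]$ has no constant term. By (I), its
quadratic term $V_{w}$ is $\approx0$. By the Jacobi identity, the linear term of
$[Z,\{Q_{w},Q_{w'}\}]\psi$ is $X_{w'}V_{w}+X_{w}V_{w'}\approx0$. Hence
$[L_{uv},L_{ww'}]\approx0$ and $[B_{uv},B_{ww'}]=0$.

So $W_{+}$ splits into orthogonal joint eigenspaces of the $B_{uv}$. Their
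eigenvalues $\beta_{k}(u,v)$ are distinct symmetric bilinear forms on $W_{-}$. The
rotations generated by $\Gamma^{i}\Gamma^{j}$ with $i,j\geq2$ fix $p_{+}$ and permute
these eigenspaces. As they form a connected group, they preserve each eigenspace and
each $\beta_{k}$.

Let ${\cal C}$ be the space of symmetric matrices that commute with all
$\Gamma^{i}$. A symmetric matrix $Y$ on $W_{\pm}$ that commutes with these rotations
extends to an element of ${\cal C}$, by letting it act as $\Gamma^{2}Y\Gamma^{2}$ on
$W_{\mp}$. The projectors on the eigenspaces thus extend to complementary orthogonal
projectors $\Pi_{k}\in{\cal C}$. Similarly, $\beta_{k}(u,v)=u\Gamma(p_{+})T_{k}v$
with distinct $T_{k}\in{\cal C}$. Elements of ${\cal C}$ commute with the Lorentz
group, so we obtain
\begin{equation}
L_{uv}\approx\sum_{k}\,(u\Gamma^{\mu}T_{k}v)\;\Pi_{k}\,\partial_{\mu}.
\label{eq:Lform}
\end{equation}

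We set $W_{k}=\Pi_{k}W$ and prove (i). Choose $C\in{\cal C}$ such that the numbers
$c_{k}={\rm tr}(CT_{k})$ are distinct, and let $\Theta=\sum_{k}c_{k}\Pi_{k}$. For
$j=1,2$, contract $\{Q_{u},Q_{v}\}$ in $u,v$ with the symmetric matrix
$\Gamma^{j}C$. The Clifford relations give
${\rm tr}(\Gamma^{j}C\Gamma^{\mu}T_{k})=\delta^{j\mu}c_{k}$. We thus obtain symmetries
$Z_{j}$ of ${\cal S}$ whose linear terms are $\approx\Theta\partial_{j}\psi$.

Call a term mixed if it contains fields from more than one $W_{k}$. Suppose that
${\cal S}$ has no mixed terms with fewer than $m$ fields, which is true for $m=4$.
The transformation $\Theta\partial_{j}$ translates each sector separately, so it
annihilates all unmixed terms. Hence $(Z_{j}-\Theta\partial_{j}){\cal S}=O(\psi^{m})$.
If the lowest term of $Z_{j}-\Theta\partial_{j}$ has order below $m-1$, it is a
symmetry of ${\cal S}_{2}$, and it is trivial by (I). We remove such terms one after
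another by subtracting trivial symmetries of ${\cal S}$ from $Z_{j}$. The terms of
order $m$ then give
\begin{equation}
(\Theta\partial_{j})\,{\cal S}_{m}\in\delta_{0}K_{1},\qquad j=1,2.
\end{equation}

Let $\hat A\in\hat M$ be the reduced symbol of ${\cal S}_{m}$, with leg $a$ projected
on $W_{k_{a}}$. The projectors commute with $H$, so
\begin{equation}
\pi_{j}\hat A=HY_{j},\qquad\pi_{j}=\sum_{a=1}^{m-1}(c_{k_{a}}-c_{k_{m}})\,p_{aj},
\end{equation}
for some $Y_{1},Y_{2}\in\hat M$. For a mixed component, $\pi_{1}$ and $\pi_{2}$ are
nonzero linear forms in disjoint variables, hence coprime. Eq (\ref{eq:inj}) gives
$\pi_{2}Y_{1}=\pi_{1}Y_{2}$. So $Y_{1}=\pi_{1}Y$ with $Y\in\hat M$, and $\hat A=HY$.
The mixed part of ${\cal S}_{m}$ therefore has the form
$\int U\cdot\Gamma^{\mu}\partial_{\mu}\psi$, and the redefinition $\psi\to\psi-U$
removes it. This changes neither the lower orders of ${\cal S}$ nor the linear term
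of $Z_{j}$. Induction on $m$ proves (i).

Each ${\cal S}^{(k)}$ inherits a shift symmetry. One takes $u\in W_{k}$, projects
$Q_{u}\psi$ on $W_{k}$, and sets the fields of the other sectors to zero. From now
on we work in one sector and drop the label $k$. Eq (\ref{eq:Lform}) becomes
$L_{uv}\approx(u\Gamma^{\mu}Tv)\partial_{\mu}$, with $T=\Pi_{k}T_{k}\Pi_{k}$.

The matrix $T$ is fixed by a double soft limit, in which the algebra is known to
appear \cite{CHW,KKM}. Write the symbol of ${\cal S}_{4}$ as
$A(1,2,3,4)=w_{4}\cdot E(1,2,3)$, with $p_{4}$ eliminated. The cubic part of
$Q_{u}{\cal S}=0$ is
$X_{u}{\cal S}_{4}+\int R_{u}\cdot\Gamma^{\mu}\partial_{\mu}\psi=0$. With legs $2$ and
$3$ on shell, it gives
\begin{equation}
E\big((u,0),2,3\big)=\Gamma(p_{2}+p_{3})\,R_{u}(2,3).
\label{eq:soft}
\end{equation}
Put all four legs on shell, with momenta $(\tau q,-\tau q,p,-p)$. To first order in
$\tau$, $E$ is the sum of the first-order terms for $p_{1}=0$ and for $p_{2}=0$. By
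Eq (\ref{eq:soft}) and antisymmetry, these are the first-order terms of
\[
\Gamma(p-\tau q)\,R_{w_{1}}\big((w_{2},-\tau q),3\big)
-\Gamma(p+\tau q)\,R_{w_{2}}\big((w_{1},\tau q),3\big).
\]
Using $w_{4}\Gamma(p)=0$ and Eq (\ref{eq:L}), we find
\begin{equation}
A=-\tau\;w_{4}\,\Gamma(q)\,L_{w_{1}w_{2}}(p)\,w_{3}+O(\tau^{2}).
\label{eq:forward}
\end{equation}
The part of $A$ that is bilinear in $q$ and $p$ is thus
$-(w_{1}\Gamma(p)Tw_{2})(w_{3}\Gamma(q)w_{4})$. Exchanging the pairs $(1,2)$ and
$(3,4)$ is an even permutation, which leaves $A$ unchanged. For $p=p_{+}$ and
$q=p_{-}$, this says
\begin{equation}
(w_{1}\cdot Tw_{2})(w_{3}\cdot w_{4})=(w_{1}\cdot w_{2})(w_{3}\cdot Tw_{4})
\end{equation}
for all $w_{1},w_{2}\in W_{-}$ and $w_{3},w_{4}\in W_{+}$. So $T$ is a real multiple
$g$ of the identity, and
\begin{equation}
L_{uv}\approx g\,(u\Gamma^{\mu}v)\,\partial_{\mu}.
\label{eq:susy}
\end{equation}

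Eq (\ref{eq:susy}) is the SUSY algebra, but only on shell and at lowest order in the
fields. To prove (ii), suppose that
$Q_{u}\psi=Q_{u}^{g}\psi+\Delta+O(\psi^{\ell+2})$, where $\Delta$ is linear in $u$ and
of even order $\ell\geq2$ in $\psi$. For $\ell=2$ this is no restriction. By Eq
(\ref{eq:QAV}),
\begin{equation}
\Big[Q_{u}^{2}-\frac g2(u\Gamma^{\mu}u)\partial_{\mu}\Big]\psi=X\Delta+O(\psi^{\ell+1}).
\end{equation}
The left side is a symmetry of ${\cal S}$, so $X\Delta$ is a symmetry of
${\cal S}_{2}$. For $\ell\geq4$ it is at least cubic. For $\ell=2$ it is linear and
$\approx0$, by Eq (\ref{eq:susy}). In both cases it is trivial by (I). Then (II), with
$s=1$, gives
\begin{equation}
\Delta=XU+\delta_{0}b,
\end{equation}
where $U$ has order $\ell+1$ and does not depend on $u$, and $b\in K_{2}$. Substitute
$\psi=\psi'+U(\psi')$. Then
$Q_{u}\psi'=Q_{u}^{g}\psi'+\delta_{0}b+O(\psi'^{\,\ell+2})$. Subtracting the trivial
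symmetry $\delta_{\cal S}b$ of the new action raises $\ell$ by two. The step changes
${\cal S}$ only at orders $\ell+2$ and higher, so the process converges as a formal
power series. In the limit, $Q^{g}_{u}{\cal S}=0$. The direct sum of the $Q^{g_{k}}$ is
now a shift symmetry of the full action. It differs from the original one by a
trivial symmetry, and (ii) follows.

Statement (iii) is now short. The difference ${\cal S}-{\cal S}_{\rm AV}^{g}$ is
invariant under $Q^{g}$, and so is each of its parts of definite weight. Let $\Sigma$
be the term with the fewest fields in a nonzero part, with $m\geq4$ fields and $r$
derivatives. Then $X_{u}\Sigma=0$ for all $u$, so $\delta\Sigma/\delta\psi$ contains no
undifferentiated $\psi$. Hence $r\geq m-1$, and the weight is at least
$m/2-1\geq1$.

If ${\cal S}$ is of leading order, we may keep only the weight-preserving part of
$Q_{u}$. Then $t=0$ automatically, also for $D=3$. All later steps respect the
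weight, so the final action has weight zero and equals
$\sum_{k}{\cal S}_{\rm AV}^{g_{k}}$. A term of order $\ell$ in the redefinition has
$(\ell-1)/2$ derivatives, and thus at least $(\ell+1)/2$ undifferentiated fields. It
vanishes unless $\ell\leq2n-1$. This completes the proof.

The redefinition is unique up to trivial symmetries. Two redefinitions that give the
same action differ by a symmetry $\psi\to\psi+O(\psi^{3})$ of that action. Its lowest
term is trivial by (I), and can be removed by the flow of a trivial symmetry, and so
on. This extends to all $n$ and $D$ the finding of \cite{KT} that the
twelve-parameter freedom in their maps is trivial. Statement (i) also sharpens
\cite{RSW}. There, the algebra allows Goldstinos to be accompanied by fermions whose
shifts anticommute. We see that the two kinds cannot interact if both have the
kinetic term in Eq (\ref{eq:free}).

We can now return to constrained superfields in four dimensions. For ${\cal N}=1$,
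with $\kappa^{-1}=\sqrt2f$ \cite{KS,LLLW},
\begin{equation}
{\cal S}_{\rm NL}=\int d^{4}x\Big[i\partial_{\mu}G\sigma^{\mu}\bar G
+\frac{\bar G^{2}}{2\bar F}\,\partial^{2}\frac{G^{2}}{2F}+\bar FF+fF+f\bar F\Big].
\end{equation}
The extended version \cite{CDF} has ${\cal N}$ spinors $G$ and one complex scalar $F$.
We need only the following properties, which hold for all ${\cal N}$. With
$F=-f+\varphi$, the action is a constant plus ${\cal S}_{2}+\int\bar\varphi\varphi$
plus terms of higher order. Its only dimensionful constant is $f$, so it has weight
zero if $\varphi$ does. It is invariant under the SUSY algebra, with
$\delta_{\xi}G=\sqrt2F\xi+\cdots$.

Choose any covariant variable $\psi=G+\cdots$ of weight $-1/2$, where the dots are at
least quadratic in $G$ and $\varphi$. Solve the equation of $\varphi$ at fixed $\psi$
by iteration, and substitute the solution $\varphi(\psi)$ back. The result is a
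leading-order action. It is invariant under the SUSY transformation of $\psi$
evaluated at $\varphi(\psi)$, since the variation of $\varphi$ multiplies its own
equation. This is a shift symmetry. It closes on translations modulo the field
equations, with the same algebra and, up to sign, the same constant term as for
${\cal S}_{\rm AV}$. So there is a single sector, with $g=-2\kappa^{2}$.

{\it For every ${\cal N}$ and every such choice of $\psi$, the action obtained from
${\cal S}_{\rm NL}$ equals ${\cal S}_{\rm AV}$ off shell, up to a constant, after a
polynomial redefinition of degree at most $8{\cal N}-1$.}

The two routes of \cite{LLLW} are $\psi=-fG/F$, which gives
${\cal S}_{\rm AV}^{\rm ch}$, and $\psi=G$, which gives ${\cal S}_{\rm KS}$. For
${\cal N}=1$ the bound on the degree is seven, the degree of the explicit maps in
\cite{KT}.

The result also gives a simple test in terms of $S$-matrix elements. Eq
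(\ref{eq:forward}) holds before the splitting into sectors. It shows that the
four-point amplitude determines $L_{uv}$ on shell, and hence the sectors and their
couplings. Two leading-order actions with shift symmetry are therefore related by a
redefinition if and only if their four-point amplitudes agree. All their tree
amplitudes then agree as well. For illustration, the on-shell quartic symbol of Eq
(\ref{eq:AV}) is
\begin{eqnarray}
A & = & -g\big[(w_{1}\Gamma(p_{3})w_{2})(w_{3}\Gamma(p_{1})w_{4})
-(w_{1}\Gamma(p_{2})w_{3})(w_{2}\Gamma(p_{1})w_{4})\nonumber\\
 &  & \qquad+(w_{1}\Gamma(p_{2})w_{4})(w_{2}\Gamma(p_{1})w_{3})\big].
\end{eqnarray}
Only the first term survives for $p_{2}=-p_{1}$, in agreement with Eqs
(\ref{eq:forward}) and (\ref{eq:susy}). These statements are classical. The sign of
$g$ is not fixed by them, and we have not examined the path integral measure.

Finally, the restriction to $D\geq4$ cannot be dropped in general. For $D=3$, take
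four two-component fermions $\psi^{A\alpha}$ and the known superalgebra
\cite{Nahm,LM}
\begin{equation}
\{{\sf q}_{\alpha}^{A},{\sf q}_{\beta}^{B}\}
=\delta^{AB}{\sf z}_{\alpha\beta}+\epsilon_{\alpha\beta}\,\epsilon^{ABCD}{\sf j}^{CD}.
\label{eq:3d}
\end{equation}
Here ${\sf j}^{CD}$ generates $so(4)$ on the index $A$, and the symmetric
${\sf z}_{\alpha\beta}$ is a central element that transforms as a Lorentz vector. The
Jacobi identity for three ${\sf q}$'s follows from
$\epsilon_{\alpha\beta}{\sf q}_{\gamma}+\text{cyclic}=0$. Let
$dx^{\mu}\Omega_{\mu}{}^{\nu}$ be the ${\sf z}$-component of
$e^{-\psi{\sf q}}\,de^{\psi{\sf q}}$. Under left multiplication,
\[
e^{\varepsilon{\sf q}}\,e^{\psi{\sf q}}=e^{\psi'{\sf q}}\,h\,e^{\zeta\cdot{\sf z}},
\qquad\psi'=\psi+\varepsilon+O(\psi^{2}),
\]
where $h$ is generated by ${\sf j}$, and both $h$ and $\zeta$ are functions of $\psi$
and $\varepsilon$. The Maurer-Cartan form is left invariant, so
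$\Omega_{\mu}{}^{\nu}[\psi]=\Omega_{\mu}{}^{\nu}[\psi']+\partial_{\mu}\zeta^{\nu}$.
Thus $\int d^{3}x\,\Omega_{\mu}{}^{\mu}$ has a shift symmetry, and its quadratic term is
a nonzero multiple of ${\cal S}_{2}$. By Eq (\ref{eq:3d}), two shifts anticommute to an
$so(4)$ rotation, so $t\neq0$. But $t$ is unchanged by redefinitions and by trivial
symmetries, and it vanishes for every action that satisfies (i) and (ii). This
three-dimensional theory of Goldstone fermions is therefore not of the Akulov-Volkov
type.

\end{document}
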